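\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}

\begin{document}

\title[Odd fake quadrics that are not bidisk quotients]{A two-dimensional family of odd fake quadrics that are not bidisk quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a two-dimensional connected component of the moduli space of fake quadrics that contains no bidisk quotient.
Its members are free quotients of hypersurfaces in a product of three curves, and their intersection form is odd.
The universal cover is a Stein surface with the homotopy type of an infinite wedge of two-spheres, and the fundamental group is not of type $FP_3$.
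Any compact complex surface homotopy equivalent to a member of the family is again a member.
\end{abstract}

\maketitle

\section{Introduction}

A minimal complex surface of general type with $b_1=0$ and $b_2=2$ is called a fake quadric. It is even or odd according to the parity of its intersection form.
The classical examples are uniformized by the bidisk $\HH\times\HH$, see \cite{BCG,Shavel,LSV}, and both parities occur among them \cite{CatOdd,CKKL}.
Whether other universal covers occur was asked in \cite[Question~6]{BCP} and \cite[Problem~5]{CCCK}.
Szab\'o \cite{Sz1} answered this with a branched cover of $\CP^1\times\CP^1$ whose fundamental group has an element of order two.
Borisov and Rito \cite{BR} then found a fake quadric with fundamental group of order $4000$, and Szab\'o \cite{Sz2} found several more with finite fundamental group, the smallest order being $875$.

These examples with finite fundamental group are all even (Remark~\ref{even}), and they are found one at a time. The construction of \cite{Sz1} has one visible parameter, a cross-ratio, and its parity is not discussed there.
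Here we show that bidisk uniformization fails for odd fake quadrics, that it fails on an entire two-dimensional component of the moduli space, and that the fundamental group need not even be commensurable with that of a closed aspherical manifold.

The construction depends on two parameters. Let $\operatorname{Im}\tau>0$, put $L=\ZZ+\ZZ\tau$ and $E=\CC/L$, and choose $c\in E$ with
\begin{equation}\label{cond}
2c\neq 0,\qquad 2c\neq \tfrac12 .
\end{equation}
Let $\wp$ be the Weierstrass function of $L$. Let $P$ be a meromorphic function on $\CC/2L$ with divisor $(1)+(1+\tau)-(0)-(\tau)$.
Comparing divisors shows that, after rescaling $P$,
$$ P(-x)=-P(x),\qquad P(x+\tau)=-P(x),\qquad P(x+1)=-1/P(x). $$
It follows that $P^2-1$ has simple zeros at the four points of $(\frac12+L)/2L$. Consider the smooth compact curves
\begin{align*}
C&\colon\ w^2=\wp(u)-\wp(c), && u\in E,\\
D&\colon\ z^2=P(x)^2-1, && x\in\CC/2L,
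\end{align*}
of genus two and three. Reducing $x$ modulo $L$ gives a map $\psi\colon D\to E$ of degree $8$. Put $Y=C\times C\times D$ and
$$ h\colon Y\to E,\qquad h(p,q,r)=u(p)+u(q)-\psi(r),\qquad X=h^{-1}(0). $$

The curve $C$ has the commuting involutions
$$\iota(u,w)=(u,-w),\qquad j(u,w)=(-u,w),$$
and $D$ has the involutions
\begin{align*}
\iota(x,z)&=(x,-z), & j(x,z)&=(-x,z),\\
s(x,z)&=(x+\tau,z), & t(x,z)&=(x+1,\,iz/P(x)).
\end{align*}
The first three commute, $t$ commutes with $\iota$, and $tjt=\iota j$, $tst=\iota s$. Define involutions of $Y$ by
\begin{equation}\label{gens}
\begin{gathered}
g_0=(\iota,\iota,\iota),\qquad g_1=(1,\iota,s),\qquad g_2=(\iota j,j,j),\\
g_3(p,q,r)=(q,p,t(r)).
\end{gathered}
\end{equation}
The group $G_0=\langle g_0,g_1,g_2\rangle$ is $(\ZZ/2)^3$. Conjugation by $g_3$ fixes $g_0$ and multiplies both $g_1$ and $g_2$ by $g_0$.
So $G=\langle G_0,g_3\rangle$ has order $16$. Each $g\in G$ satisfies $h\circ g=\pm h$, and we define
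$$ S=S(\tau,c)=X/G. $$

We prove:

\begin{theorem}\label{main}
For all $\tau$ and $c$ satisfying \eqref{cond}, the surface $S$ is a fake quadric with the following properties.
\begin{enumerate}
\item The intersection form of $S$ is odd.
\item The universal cover of $S$ is a closed complex hypersurface in $\HH^3$, homotopy equivalent to an infinite wedge of two-spheres. It is not homeomorphic to any open subset of $\CC^2$, and in particular it is not the bidisk.
\item The group $\pi_1(S)$ is not of type $FP_3$, and $\pi_2(S)$ is not finitely generated as a module over $\pi_1(S)$.
\item A compact complex surface homotopy equivalent to $S$ is isomorphic to some $S(\tau',c')$. These surfaces form a connected component of the moduli space of surfaces of general type, which is irreducible of dimension two.
\end{enumerate}
\end{theorem}

Finite groups and fundamental groups of closed aspherical manifolds are of type $FP_3$, and this property is invariant under commensurability.
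So the obstruction in (3), unlike the one in \cite{Sz1}, persists in the torsion-free subgroups of finite index.
Our groups are infinite. The theorem therefore does not lower the order $875$ of \cite{Sz2}, and it leaves open Hirzebruch's question of whether a fake quadric can be simply connected.
We have also not decided whether the surface of \cite{Sz1} belongs to the component in (4).

Several ideas are borrowed. Fibers of maps from a product of curves to an elliptic curve, and the Morse theory used in Sections 2 and 4, are due to Dimca, Papadima and Suciu \cite{DPS}.
Dividing a hypersurface in a product of curves by a free action to obtain $p_g=0$ goes back to Inoue \cite{Inoue}, and the proof of (4) follows the pattern of Bauer and Catanese \cite{BC}.
Invariant theta characteristics are used to study parity in \cite{CKKL}. None of the proofs needs a computer.

Section 2 treats the hypersurface $X$. Section 3 shows that $S$ is an odd fake quadric. Parts (2) and (3) are proved in Section 4, and part (4) in Section 5.

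\section{The degree-$16$ cover}

The map $u\colon C\to E$ has two simple critical points, lying over $\pm c$. The map $\psi$ has four simple critical points, all lying over $\frac12$.
So $h$ has sixteen critical points, namely the fixed points of $g_0$, and they are nondegenerate.
The critical values are $\frac12$ and $\frac12\pm2c$. By \eqref{cond} they are nonzero, so $X$ is smooth.

Write $\Pi=\pi_1(Y)=\Pi_1\times\Pi_2\times\Pi_3$. A ramified double cover of curves is surjective on fundamental groups.
Hence $h_*\colon\Pi\to L$ maps the three factors onto $L$, $L$ and $2L$. Let $N$ be the kernel of $h_*$ and let $\widehat Y=\HH^3/N$.
Then $\widehat Y=Y\times_E\CC$, and $h$ lifts to a proper holomorphic map $\hat h\colon\widehat Y\to\CC$ with zero fiber $X$.
This map has infinitely many critical points.

\begin{proposition}\label{morse}
Up to homotopy, $\widehat Y$ is obtained from $X$ by attaching one $3$-cell for each critical point of $\hat h$.
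In particular $X$ is connected and $\pi_1(X)=N$. Each projection $N\to\Pi_i$ is surjective with finitely generated kernel.
\end{proposition}

\begin{proof}
The function $|\hat h|^2$ is proper, and a small sublevel set deformation retracts to $X$. Away from $X$ its critical points are those of $\hat h$.
Near such a point $\log|\hat h|$ is the real part of a holomorphic function of three variables with a nondegenerate critical point, so the Morse index is $3$.
This proves the first two statements.

Any two factors of $\Pi$ together map onto $L$, so $N\to\Pi_i$ is surjective. Its kernel is the kernel of $h_*$ on the product of the other two factors.
Apply the same argument to the product of the corresponding two curves, starting from a smooth fiber.
Now only $2$-cells are attached, so this kernel is a quotient of the fundamental group of a compact curve.
\end{proof}

\begin{proposition}\label{homology}
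The map $H_1(X;\QQ)\to H_1(Y;\QQ)$ is injective, and its image is the kernel of $h_*$.
\end{proposition}

\begin{proof}
The image is as stated because $\Pi/N=L$. For injectivity we must show that $[N,N]$ has finite index in $[\Pi,\Pi]$.
Fix $i$, and label the other two indices $k,l$ so that $k\neq3$. Let $\Pi_i'\subset\Pi_i$ be the preimage of $2L$, a subgroup of finite index.
Given $a\in\Pi_i$ and $b\in\Pi_i'$, there are $a'\in\Pi_k$ and $b'\in\Pi_l$ with $aa',bb'\in N$. Then
$$[a,b]=[aa',bb']\in[N,N].$$
So the center of $\Pi_i/(\Pi_i\cap[N,N])$ has finite index. By Schur's theorem the commutator subgroup of this group is finite.
Since this holds for $i=1,2,3$, the claim follows.
\end{proof}

Let $K_1,K_2,K_3$ be the pullbacks to $X$ of the canonical classes of the three curves. The normal bundle of $X$ is trivial, so its total Chern class is $\prod(1-K_i)$.
In particular $K_X=K_1+K_2+K_3$ is ample. The projection of $X$ to $C\times C$ has degree $8$, and both projections to $C\times D$ have degree $2$. Therefore
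$$ K_i^2=0,\qquad K_1K_2=2\cdot2\cdot8=32,\qquad K_1K_3=K_2K_3=2\cdot4\cdot2=16, $$
which gives
\begin{equation}\label{chern}
e(X)=64,\qquad K_X^2=128.
\end{equation}

\section{The quotient}

We first list some fixed points. On $C$, the involution $\iota$ fixes the two points over $\pm c$.
The involution $j$ fixes the six points over the points of order two of $E$, so it is hyperelliptic.
The two points over $u=0$ are distinguished by the value $\pm1$ of $uw$. They are exchanged by $j$, and they are the fixed points of $\iota j$.

On $D$, the involution $\iota$ fixes the four points over $x\in\frac12+L$. The fixed points of $j$ are the four points over $x=1,1+\tau$, and those of $\iota j$ are the four points over $x=0,\tau$.
At the eight points over $x\in\frac\tau2+L$ the function $z$ is finite and nonzero. So $sj$ fixes all eight and is hyperelliptic, while $\iota sj$ has no fixed point.

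\begin{proposition}\label{fake}
The group $G$ acts freely on $X$, and $S$ is a fake quadric.
\end{proposition}

\begin{proof}
The elements $g_1$, $g_0g_1$ and the four elements of $g_3\langle g_0,g_1\rangle$ act on $x\in\CC/2L$ by nonzero translations.
The element $g_0g_1g_2$ acts on $D$ by $\iota sj$. So these seven elements have no fixed point on $Y$.

For the other eight nontrivial elements, a fixed point $(p,q,r)\in Y$ has the following values in $E$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\text{element} & u(p)+u(q) & \psi(r)\\ \hline
g_0=(\iota,\iota,\iota) & 0\ \text{or}\ \pm2c & 1/2\\
g_2=(\iota j,j,j) & \text{of order two} & 0\\
g_0g_2=(j,\iota j,\iota j) & \text{of order two} & 0\\
g_1g_2=(\iota j,\iota j,sj) & 0 & \tau/2\\
g_3g_2\langle g_0,g_1\rangle & 0 & 1/2\ \text{or}\ (1+\tau)/2
\end{array}
$$
For the last row, note that these four elements send $(u(p),u(q))$ to $(-u(q),-u(p))$, and send $x$ to $1-x$ or to $1+\tau-x$.
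In every row the two values differ, so no fixed point lies on $X$.

Thus $S$ is smooth with ample canonical class, and \eqref{chern} gives $e(S)=4$ and $K_S^2=8$.
On each of the three curves some element of $G_0$ acts as the hyperelliptic involution. Hence $H_1(Y;\QQ)$ has no nonzero $G_0$-invariant vector.
Proposition~\ref{homology} now gives $b_1(S)=0$, and so $b_2(S)=2$.
\end{proof}

\begin{proposition}\label{odd}
The intersection form of $S$ is odd.
\end{proposition}

\begin{proof}
Let $B$ be a curve of genus two, with a faithful action of $V=(\ZZ/2)^2$ that includes the hyperelliptic involution.
Point stabilizers are cyclic, so the other two involutions fix no Weierstrass point. Number these points so that both act as $(W_1W_2)(W_3W_4)(W_5W_6)$.
The sum of three Weierstrass points is linearly equivalent to the sum of the other three. Hence the isomorphism class of the degree one line bundle
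$$\theta_B=\mathcal O_B(W_1+W_3-W_5)$$
is $V$-invariant. The action of $V$ does not lift to $\theta_B$. If it did, Hilbert's Theorem 90 would give a nonzero invariant rational section, hence an invariant divisor of degree one, whereas every orbit has even size.
So the obstruction to lifting is the nonzero element of $H^2(V;\CC^*)\cong\ZZ/2$.

This applies to $V=G_0/\langle g_1\rangle$ acting on the first copy of $C$ and on the genus two curve $C_0=D/\langle s\rangle$.
Obstructions add under tensor product, so the diagonal action of $V$ lifts to the line bundle $M=\theta_C\boxtimes\theta_{C_0}$ on $C\times C_0$. We have $M^2=2$.
The map $X\to C\times C_0$ is $G_0$-equivariant and has degree $4$. The pullback of $M$ therefore descends to a line bundle on $S_0=X/G_0$ with self-intersection $2\cdot4/8=1$.

Suppose that the form of $S$ were even. Since it is unimodular and $K_S$ is characteristic, $K_S$ would be divisible by two modulo torsion.
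The same would then hold for its pullback $K_{S_0}$ under the unramified cover $S_0\to S$. This would make the form of $S_0$ even, a contradiction.
\end{proof}

\begin{remark}\label{even}
Each fake quadric of \cite{BR} and \cite{Sz2} has a group of automorphisms whose quotient has $b_2=1$. So some automorphism acts nontrivially on $H^2$ modulo torsion.
In the odd lattice $\langle1\rangle\oplus\langle-1\rangle$ the canonical class would be $(\pm3,\pm1)$, and only the identity isometry fixes such a vector. Those surfaces are therefore even.
\end{remark}

\section{Spheres in $S$}

Let $\tilde h\colon\HH^3\to\CC$ be the lift of $\hat h$, and put $\Omega=\tilde h^{-1}(0)$. This is a smooth closed hypersurface of $\HH^3$, so it is Stein.
It is the preimage of $X$ under $\HH^3\to\widehat Y$. Since $\pi_1(X)=N$, it is the universal cover of $X$, and hence of $S$.

Lift the cells of Proposition~\ref{morse}. The contractible space $\HH^3$ is obtained from $\Omega$ by attaching $3$-cells, with one free $N$-orbit of cells for each critical point of $\hat h$.
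So $H_k(\Omega;\ZZ)=0$ for $k\geq3$, and
$$ \pi_2(S)\cong H_2(\Omega;\ZZ)\cong H_3(\HH^3,\Omega;\ZZ) $$
is a free $\ZZ[N]$-module of infinite rank. As $N$ has index $16$ in $\pi_1(S)$, this module is not finitely generated over $\pi_1(S)$ either.
By the theorems of Hurewicz and Whitehead, $\Omega$ is homotopy equivalent to an infinite wedge of two-spheres.

A vanishing cycle of $h$ is an embedded sphere in $X$ with self-intersection $-2$, and it lifts to $\Omega$.
The intersection form of an open subset of $\CC^2$ is zero, so $\Omega$ is not homeomorphic to such a subset. This proves (2).

The space $\widehat Y$ is a $K(N,1)$. In the exact sequence
$$ H_3(N;\QQ)\longrightarrow H_3(\widehat Y,X;\QQ)\longrightarrow H_2(X;\QQ) $$
the middle term has infinite dimension and the last term has finite dimension. So $H_3(N;\QQ)$ has infinite dimension.
Hence $N$ is not of type $FP_3$, and neither is $\pi_1(S)$. This completes the proof of (3).

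\begin{remark}
The involution $g_0$ preserves every fiber of $h$ and acts as $-1$ at each critical point. So the vanishing spheres can be chosen $g_0$-invariant, with $g_0$ acting antipodally.
They give maps $\RP^2\to S$ that are nontrivial on $\pi_1$, like the projective plane found in \cite{Sz1}.
\end{remark}

\section{Surfaces homotopy equivalent to $S$}

We use the following theorem of Catanese \cite{CatFib}. Let $M$ be a compact K\"ahler manifold, and suppose that $\pi_1(M)$ surjects, with finitely generated kernel, onto the fundamental group of a compact curve of genus $g\geq2$.
Then the surjection is induced by a holomorphic map with connected fibers from $M$ onto a curve of genus $g$.
Such a fibration is determined by the subspace of $H^1(M;\QQ)$ pulled back from the base, since its fibers are the leaves of the corresponding holomorphic one-forms.

\begin{proposition}\label{rigid}
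A compact complex surface $S'$ homotopy equivalent to $S$ is isomorphic to $S(\tau',c')$ for some $\tau',c'$ satisfying \eqref{cond}.
\end{proposition}

\begin{proof}
The surface $S'$ is K\"ahler because $b_1(S')$ is even. Let $X'\to S'$ be the $G$-cover corresponding to $N$.
By Proposition~\ref{morse} and the theorem above, the projections $N\to\Pi_i$ are induced by three fibrations of $X'$.
The group $G$ permutes them as it permutes those of $X$, and we use $g_3$ to identify the first two base curves. This gives a $G$-equivariant map
$$ f\colon X'\to C'\times C'\times D', $$
where $G$ acts on the first homology of the target as it does on $H_1(Y)$.
An automorphism of a curve of genus at least two is determined by its action on $H_1$. If it is nontrivial, its number of fixed points is given by the Lefschetz formula.
So $C'$ has automorphisms $\iota,j$ and $D'$ has automorphisms $\iota,j,s,t$, with the same relations and the same numbers of fixed points as before, and $G$ acts by \eqref{gens}.

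By Proposition~\ref{homology}, the quotient of the product of the three Jacobians by the image of the Albanese variety of $X'$ is an elliptic curve $E'=\CC/L'$, and $L'$ is identified with $L$ as a group.
We obtain holomorphic maps $u\colon C'\to E'$ and $\psi\colon D'\to E'$ that induce the same maps on $\pi_1$ as before. In particular their degrees are $2$ and $8$.
The map $h'(p,q,r)=u(p)+u(q)-\psi(r)$ is constant on $f(X')$. Both $u$ and $\psi$ may still be changed by translations.

\smallskip
{\it The curve $C'$.}
The difference $u\circ\iota-u$ is constant, and it is zero because $\iota$ has fixed points. So $E'=C'/\langle\iota\rangle$.
The two fixed points of $\iota j$ are exchanged by $\iota$, since stabilizers are cyclic. Translate $u$ so that they lie over $0$. Then $u\circ j=-u$, and the branch points of $u$ are $\pm c'$ with $2c'\neq0$.
On the rational curve $C'/\langle j\rangle$ choose a coordinate $w$ that is negated by $\iota$ and is infinite at the image of the fixed points of $\iota j$.
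Then $w^2$ is a coordinate on $E'/{\pm1}$, and after rescaling $w^2=\wp(u)-\wp(c')$.

\smallskip
{\it The hypersurface.}
Translate $\psi$ so that $f(X')$ lies in $Z=h'^{-1}(0)$. Since the image of $\psi_*$ is $2L'$, the map $\psi$ lifts to a double cover $x\colon D'\to\CC/2L'$. As for $u$, its covering involution is $\iota$.
So the critical points of $h'$ are nondegenerate and are fixed by $g_0$. As in Section 2, the smooth fibers of $h'$ are connected with Euler characteristic $64$.
Hence $Z$ is irreducible with at most nodes, and its minimal resolution has Euler characteristic $64$.

The degree of $X'\to C'\times C'$ is determined up to sign by its homotopy class, so it is $8$. This is also the degree of $Z\to C'\times C'$. Thus $X'\to Z$ is birational, and since $e(X')=64$ it is the minimal resolution.
If $Z$ had a node, $g_0$ would preserve the rational curve over it and so would have a fixed point on $X'$. Therefore $Z$ is smooth and $X'=Z$.

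\smallskip
{\it The curve $D'$.}
The group $\langle\iota,s,t\rangle/\langle\iota\rangle\cong(\ZZ/2)^2$ acts faithfully on $\CC/2L'$ and trivially on its first homology. So it is the group of translations by $L'/2L'$.
After rescaling $\CC$ we may assume that $L'=\ZZ+\ZZ\tau'$ with $\operatorname{Im}\tau'>0$, and that $t$ and $s$ add $1$ and $\tau'$ to $x$.

Since $g_2$ preserves $Z$, we have $\psi\circ j=-\psi$. So $j$ sends $x$ to $a-x$ for some $a\in L'$, and its four fixed points lie over $a/2\in E'$.
If $a/2$ had order two, then $g_2=(\iota j,j,j)$ would have a fixed point on $Z$. Hence $j$ sends $x$ to $-x$.

The automorphism $tj$ has a fixed point, as it does on $D$ at $x=\frac12$. This point lies over $\frac12+L'$ and is fixed by $(tj)^2=\iota$.
The four branch points of $x$ form one $L'$-orbit, so they are the points of $\frac12+L'$. As $Z$ is smooth, $2c'\neq\frac12$.

The four fixed points of $\iota j$ are permuted by $\iota$ and $s$. They therefore lie over $\{0,\tau'\}$ or over $\{1,1+\tau'\}$. Replacing $x$ by $x+1$ if necessary, we assume the former.
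On the rational curve $D'/\langle j,s\rangle$ choose a coordinate $z$ that is negated by $\iota$, vanishes at the image of the fixed points of $\iota$, and is infinite at the image of those of $\iota j$.
Then $z^2$ and $P(x)^2-1$ are coordinates on $D'/\langle\iota,j,s\rangle$ with the same zero and the same pole. After rescaling, $z^2=P(x)^2-1$.

It follows that $t(x,z)=(x+1,\pm iz/P(x))$. The automorphism $(1,1,s)$ preserves $Z$ and commutes with $G_0$, and conjugating by it changes this sign. So $S'\cong S(\tau',c')$.
\end{proof}

It remains to prove the second statement of (4). The surfaces $S(\tau,c)$ form a holomorphic family over the connected two-dimensional manifold
$$\{(\tau,c)\in\HH\times\CC\ :\ 2c\notin L\cup(\tfrac12+L)\}.$$
Minimal surfaces in one connected component of the moduli space are diffeomorphic. By Proposition~\ref{rigid} the family therefore maps onto a connected component, which is irreducible because the parameter space is.

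Finally, a given surface has finitely many unramified covers of degree $16$, and each of them has at most countably many fibrations over curves of genus two.
A curve of genus two has finitely many automorphisms, so it arises as $C$ for at most countably many pairs $(\tau,c)$.
The map to the moduli space thus has countable fibers, and the component has dimension two. This completes the proof of Theorem~\ref{main}.

\end{document}
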